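\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[teo]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rmd}{\mathrm{d}}

\title[A Short Proof of Multiscale Convergence]{A Short Proof of Multiscale
Convergence for Image Registration and Nonlinear Inverse Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Modin, Nachman and Rondi (Adv. Math. (2019)) proved that their multiscale
algorithm for image registration stays bounded exactly when the registration
problem is solvable, and that it then converges, along subsequences, to optimal
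registrations. We derive the whole theorem from one elementary estimate in a
metric space. The longest step of the original argument, convergence of the
fidelity term, is no longer needed. We also give that step a new proof, a few
lines long, which works under much weaker assumptions on the parameters. It
shows that the hierarchical decomposition of Tadmor, Nezzar and Vese converges
for every function in $L^2$ and every unbounded sequence of scales.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{introsec}

Tadmor, Nezzar and Vese \cite{TNV} turned the denoising model of Rudin, Osher
and Fatemi \cite{ROF} into a way of splitting an image into scales. Given
$f\in L^2(\R^N)$ and positive numbers $\lambda_n$, they let $u_n$ solve
\begin{equation}\label{tnv}
\min\left\{\lambda_n\|f-u_0-\dots-u_{n-1}-u\|^2_{L^2(\R^N)}+|Du|(\R^N):\
u\in L^2(\R^N)\right\},
\end{equation}
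and they showed that $f=\sum_n u_n$ when $N=2$, $\lambda_n=2^n\lambda_0$ and $f$
has some regularity. Modin, Nachman and Rondi \cite{MNR} removed the regularity
assumption, extended the scheme to nonlinear inverse problems, and carried it
over to image registration, where the pieces are diffeomorphisms and are
composed instead of added. Their main result is Theorem~2.14 of \cite{MNR},
stated in full there as Theorem~5.12.\footnote{We use the numbering of the
revised arXiv text of \cite{MNR}.} It says that the successive compositions are
bounded if and only if the two images admit a best match, and that in this case
they subconverge to best matches of least distance from the identity.

Our first aim is a short proof of this theorem, restated below as
Theorem~\ref{mainthm}. The proof in \cite{MNR} has two parts. The first shows
that the fidelity term tends to its infimum. It argues by contradiction, with a
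second round of estimates for the critical growth rate of $\lambda_n$, and it is
then adapted to a tighter scheme and to groups. The second part bounds the
iterates. It rests on the observation that a bound for their distance from an
optimal solution at most doubles at each step. We keep this observation, which
belongs to \cite[proof of Theorem~2.6]{MNR}, and discard the first part. The
point is that the doubling works for any competitor that fits the data at least
as well as the iterates, whether or not it is a solution. If the fidelity term
is also retained in the comparison, one obtains a single estimate,
Lemma~\ref{keylemma}, that gives both implications, the convergence of the
fidelity term and the optimality of the limits.

Our second aim is a new proof of the discarded part,
\cite[Theorems~2.1, 2.5, 2.12 and 4.4]{MNR}, which is of independent interest
because it does not require a solution to exist. This proof uses no doubling. If
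the fidelity term stalled above its infimum, then the steps of the algorithm
would be negligible compared with the distance to a better competitor. That
distance, and with it $\lambda_n$, would grow subexponentially. The argument
works for $\lambda_n=q^n$ with any $q>1$, and for every unbounded sequence in the
case of \eqref{tnv}.

Several later papers are close to this second result. Li, Resmerita and Vese
\cite{LRV} obtained error estimates for linear problems. The shortest earlier
argument we know for nonlinear problems is the telescoping estimate of
Kindermann, Resmerita and Wolf \cite[Theorem~2.1 and the remark after it]{KRW}.
It gives a rate, but it is an induction that needs $\lambda_n$ at least to double
at every step, and it does not address the convergence of the iterates. Slower
growth has been treated using linearity or convexity. In \cite[Lemma~3.2]{KRW},
following \cite{TNV2}, duality and the summability of the weighted increments
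are used for linear problems with a seminorm penalty and an exact solution of
finite penalty. Rebegoldi and Rondi \cite{RR} treat convex problems with a
Hilbert norm penalty; for the general case they rely on \cite[Theorem~2.1]{MNR}.
For related multiscale schemes in registration and in optimal transport, see
\cite{HWZ} and \cite{MN}.

The results are stated in Section~\ref{mainresults}. The abstract ones are
proved in Section~\ref{abstractsec} and the registration theorem in
Section~\ref{registrationsec}. No result of \cite{MNR} enters these proofs. We
quote only the basic properties of the diffeomorphism group and, for the
assertion about Sobolev metrics, two facts from \cite{BV,IKT} that are also used
in \cite{MNR}. Section~\ref{inversesec} covers inverse problems and \eqref{tnv}.
Appendix~\ref{optimalsec}, which is not needed elsewhere, sharpens the condition
on the parameters and shows that the doubling cannot be avoided in the metric
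setting.

\section{Background and main results}\label{mainresults}

\subsection{A multiscale framework in a metric space}\label{abstractsub}

Let $(M,d)$ be a metric space; we allow distinct points to have distance zero.
Fix $e\in M$ and write $|x|=d(x,e)$. Let $F:M\to[0,+\infty]$, the fidelity term,
be finite somewhere. Fix $\beta,\gamma>0$ and, for $n\geq0$, numbers
$\lambda_n>0$ and $a_n\geq0$. We call $\{x_n\}$ a \emph{multiscale sequence} if
$x_{-1}=e$ and, for every $n\geq0$, $x_n$ solves
\begin{equation}\label{scheme}
\min\left\{\lambda_n\left[F(x)+a_n|x|^{\gamma}\right]+d(x,x_{n-1})^{\beta}:\
x\in M\right\}.
\end{equation}
In particular $F(x_n)<+\infty$ for $n\geq0$. The minimizers need not be unique,
and the results hold for every choice of them. Taking $a_n=0$ gives the classical
scheme, and $a_n>0$ gives the tighter one of \cite{MNR}.

To obtain limits we need a notion of convergence on $M$, denoted by
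$\rightharpoonup$, with the following property.
\begin{itemize}
\item[(C)] Every bounded sequence in $M$ has a subsequence
$y_k\rightharpoonup y\in M$ such that $F(y)\leq\liminf_kF(y_k)$ and
$|y|\leq\liminf_k|y_k|$.
\end{itemize}
A minimizer of $F$ is called \emph{optimal} if it has the least value of
$|\cdot|$ among all minimizers. The condition on the parameters is
\begin{equation}\label{parameters}
a_n>0,\qquad \lim_na_n=0,\qquad \lim_n\frac{2^{\beta n}}{\lambda_na_n}=0.
\end{equation}
This is the condition of \cite{MNR}, except that $a_n$ need not be monotone.

\begin{teo}\label{abstractthm}
Assume \textnormal{(C)} and \eqref{parameters}. A multiscale sequence $\{x_n\}$
is bounded if and only if $F$ has a minimizer. In that case every subsequence
has a further subsequence converging, in the sense of $\rightharpoonup$, to an
optimal minimizer. Moreover $F(x_n)\to\min F$ and $|x_n|\to|\hat x|$, where
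$\hat x$ is any optimal minimizer.
\end{teo}

The next result needs neither compactness nor a minimizer, and it allows $a_n=0$.

\begin{teo}\label{fidelitythm}
Let $a_n$ be nonincreasing with limit $0$. Assume that
\begin{equation}\label{growth}
\limsup_n\lambda_n^{1/n}>1,\qquad\text{or that}\qquad
\beta\leq1\ \text{ and }\ \sup_n\lambda_n=+\infty.
\end{equation}
Then every multiscale sequence satisfies
$$\lim_nF(x_n)=\lim_n\left(F(x_n)+a_n|x_n|^{\gamma}\right)=\inf F.$$
\end{teo}

The corresponding assumption in \cite{MNR} is
$\limsup_n2^{\beta n}/\lambda_n<+\infty$, which implies \eqref{growth}.

\subsection{The multiscale algorithm for image registration}\label{LDDMMsub}

Let $\Omega\subset\R^N$ be open. We call a Hilbert space $\cH$ \emph{admissible}
if it embeds continuously in $C^1_0(\R^N,\R^N)$ and its elements vanish outside
$\Omega$. This covers the admissible spaces of \cite{MNR}, after extension by
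zero, and in particular the spaces
$$H^s_{\Omega}=\{v\in H^s(\R^N,\R^N):\ v=0\text{ outside }\Omega\},
\qquad s>N/2+1.$$
Let $e$ be the identity map and $V=L^2([0,1],\cH)$. For $u\in V$, let $\varphi^u$
solve $\partial_t\varphi=u\circ\varphi$ with $\varphi(0)=e$. We take the following
facts from \cite{Tro} and \cite[Chapter~8]{You}. Each $\varphi^u(t)$ is a $C^1$
diffeomorphism of $\R^N$ that fixes the points outside $\Omega$. The set
$G_{\cH}=\{\varphi^u(1):\ u\in V\}$ is a group, the minimum
$$|g|=\min\{\|u\|_V:\ \varphi^u(1)=g\}$$
is attained for every $g\in G_{\cH}$, and $d_{\cH}(g,h)=|g^{-1}\circ h|$ is a
distance on $G_{\cH}$. As in \cite{MNR}, we say that $g_k$ \emph{converges weakly}
to $g$ if $Dg_k$ and $Dg_k^{-1}$ are uniformly bounded, and $g_k\to g$ and
$g_k^{-1}\to g^{-1}$ uniformly on compact subsets of $\overline\Omega$.

Given two images $I_0,I_1\in L^2(\Omega)$, the registration problem is
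\begin{equation}\label{greedy}
\min\{U(g):\ g\in G_{\cH}\},\qquad U(g)=\|I_0\circ g^{-1}-I_1\|_{L^2(\Omega)}.
\end{equation}
We denote by $\hat G$ the set of \emph{optimal registrations}, the solutions of
\eqref{greedy} for which $|g|$ is least. Fix $\alpha>0$ and put $\tilde g_{-1}=e$.
For $n\geq0$, the algorithm chooses a solution $g_n$ of
\begin{equation}\label{regscheme}
\min\left\{\lambda_n\left[U(g\circ\tilde g_{n-1})^{\alpha}
+a_n|g\circ\tilde g_{n-1}|^{\gamma}\right]+|g|^{\beta}:\ g\in G_{\cH}\right\}
\end{equation}
and sets $\tilde g_n=g_n\circ\tilde g_{n-1}=g_n\circ\dots\circ g_0$. We check in
Section~\ref{registrationsec} that \eqref{regscheme} is always solvable.

\begin{teo}[\textbf{Modin--Nachman--Rondi}]\label{mainthm}
Assume \eqref{parameters}. The sequence $\{\tilde g_n\}$ is bounded in $G_{\cH}$
if and only if \eqref{greedy} has a solution. In that case the following hold.
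\begin{enumerate}[\upshape a)]
\item Every subsequence has a further subsequence $\{\tilde g_{n_k}\}$ converging
weakly to some $\tilde g_{\infty}\in\hat G$. Moreover $U(\tilde g_n)\to\min U$ and
$|\tilde g_n|\to|\hat g|$ for any $\hat g\in\hat G$.
\item For every compact $Q\subset\overline\Omega$,
$$\lim_n\,\inf_{\hat g\in\hat G}\left(\|\tilde g_n-\hat g\|_{L^{\infty}(Q)}
+\|\tilde g_n^{-1}-\hat g^{-1}\|_{L^{\infty}(Q)}\right)=0.$$
\item If $\cH=H^s_{\Omega}$ with $s>N/2+1$, the subsequence in \textnormal{a)} can
be chosen so that $\tilde g_{n_k}\to\tilde g_{\infty}$ and
$\tilde g_{n_k}^{-1}\to\tilde g_{\infty}^{-1}$ in the distance $d_{\cH}$, and
$$\lim_n\,\inf_{\hat g\in\hat G}\left(d_{\cH}(\tilde g_n,\hat g)
+d_{\cH}(\tilde g_n^{-1},\hat g^{-1})\right)=0.$$
\end{enumerate}
\end{teo}

\section{The abstract results in a metric setting}\label{abstractsec}

\subsection{Convergence of the iterates}

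Theorem~\ref{abstractthm} rests on one estimate.

\begin{lem}\label{keylemma}
Assume \eqref{parameters}. If $z\in M$ satisfies $F(z)\leq F(x_n)$ for all
$n\geq0$, then
\begin{equation}\label{limits}
\lim_nF(x_n)=F(z)\qquad\text{and}\qquad\limsup_n|x_n|\leq|z|.
\end{equation}
\end{lem}

\begin{proof}
Put $\rho_n=|x_n|+|z|$. Comparing $x_n$ with $z$ in \eqref{scheme} gives
\begin{equation}\label{comparison}
\lambda_n\left(F(x_n)-F(z)\right)+\lambda_na_n\left(|x_n|^{\gamma}-|z|^{\gamma}\right)
+d(x_n,x_{n-1})^{\beta}\leq\rho_{n-1}^{\beta}.
\end{equation}
The first term is nonnegative, so either $|x_n|\leq|z|$ or
$d(x_n,x_{n-1})\leq\rho_{n-1}$. In both cases $\rho_n\leq2\rho_{n-1}$. Since
$\rho_{-1}=|z|$, we have $\rho_{n-1}\leq2^n|z|$, and \eqref{comparison} becomes
$$\frac{F(x_n)-F(z)}{a_n}+|x_n|^{\gamma}\leq
|z|^{\gamma}+\frac{2^{\beta n}}{\lambda_na_n}|z|^{\beta}.$$
Both terms on the left are nonnegative, so \eqref{parameters} gives \eqref{limits}.
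\end{proof}

\begin{proof}[Proof of Theorem~\textnormal{\ref{abstractthm}}]
Suppose that $\{x_n\}$ lies in a closed ball centered at $e$. By (C), $F$ attains
its minimum over this ball at some $y$. If $F(z)<F(y)$, then Lemma~\ref{keylemma}
gives $F(x_n)\to F(z)$, which is impossible because $F(x_n)\geq F(y)$. So $y$
minimizes $F$ on $M$.

Conversely, suppose that $F$ has minimizers, and let $r$ be the infimum of
$|\cdot|$ over them. The lemma applies to each of them, so $F(x_n)\to\min F$ and
$\limsup_n|x_n|\leq r$. In particular $\{x_n\}$ is bounded. From any subsequence
extract $x_{n_k}\rightharpoonup y$ as in (C). Then $y$ minimizes $F$, and
$$r\leq|y|\leq\liminf_k|x_{n_k}|\leq\limsup_n|x_n|\leq r.$$
Hence $y$ is optimal and $|x_{n_k}|\to r$. As the first subsequence was arbitrary,
$|x_n|\to r$.
\end{proof}

The last display is the usual selection argument of Tikhonov regularization; see
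\cite[Chapter~10]{EHN}.

\subsection{Convergence of the fidelity term}

We compare $x_n$ first with $x_{n-1}$, which gives the familiar descent inequality
for minimizing movements \cite[Chapter~3]{AGS}, and then with a fixed point $z$.
Eliminating $\lambda_n$ between the two inequalities does the rest.

\begin{proof}[Proof of Theorem~\textnormal{\ref{fidelitythm}}]
Put $J_n=F(x_n)+a_n|x_n|^{\gamma}$. Comparison with $x_{n-1}$ and
$a_n\leq a_{n-1}$ give
\begin{equation}\label{descent}
d(x_n,x_{n-1})^{\beta}\leq\lambda_n(J_{n-1}-J_n),\qquad n\geq1,
\end{equation}
so $J_n$ is nonincreasing. As $\inf F\leq F(x_n)\leq J_n$, we need only rule out a
point $z$ with $F(z)<\lim_nJ_n$. Given such a point, put $D_n=d(x_n,z)$. Comparison
with $z$ gives, for some $c>0$ and all large $n$,
\begin{equation}\label{far}
c\lambda_n\leq\lambda_n\left(J_n-F(z)-a_n|z|^{\gamma}\right)\leq D_{n-1}^{\beta}.
\end{equation}
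By \eqref{descent}, \eqref{far} and the triangle inequality,
$$D_n\leq(1+\theta_n)D_{n-1},\qquad\text{where }
\theta_n^{\beta}=(J_{n-1}-J_n)/c\ \text{ is summable}.$$
Since $\theta_n\to0$, we get $\limsup_nD_n^{1/n}\leq1$, and then
$\limsup_n\lambda_n^{1/n}\leq1$ by \eqref{far}. If $\beta\leq1$, then $\theta_n$
itself is summable, so $D_n$ and $\lambda_n$ are bounded. This contradicts
\eqref{growth}.
\end{proof}

\section{Application to image registration}\label{registrationsec}

Take $M=G_{\cH}$, $F=U^{\alpha}$ and
$$d(g,h)=d_{\cH}(g^{-1},h^{-1})=|g\circ h^{-1}|.$$
The substitution $x=g\circ\tilde g_{n-1}$ turns \eqref{regscheme} into
\eqref{scheme}, so $\{\tilde g_n\}$ is a multiscale sequence. To check (C) we use a
standard continuity property of flows (see \cite[Chapter~8]{You} and \cite{BH}),
whose proof we include for completeness.

\begin{lem}\label{flowlemma}
If $u_k\to u$ weakly in $V$, then $\varphi^{u_k}(1)$ converges weakly to
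$\varphi^u(1)$, and $U(\varphi^{u_k}(1))\to U(\varphi^u(1))$.
\end{lem}

\begin{proof}
Write $h_k=\varphi^{u_k}(1)$ and $h=\varphi^u(1)$, and let $C$ denote constants
independent of $k$. The norms $\|u_k\|_V$ are bounded, so
$\|h_k-e\|_{L^\infty}\leq C$ and, by Gronwall's lemma,
$\|Dh_k\|_{L^\infty}\leq C$. Fix $p\in\R^N$ and put
$$w_k(t)=\|\varphi^{u_k}(t,p)-\varphi^u(t,p)\|,\qquad
\eta_k(t)=\Big\|\int_0^t(u_k-u)(\tau,\varphi^u(\tau,p))\,\rmd\tau\Big\|.$$
The functions $\eta_k$ are uniformly bounded, and they tend to $0$ pointwise by
weak convergence. Subtracting the equations of the two flows gives
$$w_k(t)\leq\eta_k(t)+C\int_0^t\|u_k(\tau)\|_{\cH}\,w_k(\tau)\,\rmd\tau.$$
By the inequalities of Gronwall and Cauchy--Schwarz,
$w_k(1)\leq\eta_k(1)+C\|\eta_k\|_{L^2(0,1)}\to0$. Thus $h_k\to h$ pointwise, and
locally uniformly by the bound on $Dh_k$. The same applies to the inverses, which
are generated by the fields $-u_k(1-t)$.

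The operators $I\mapsto I\circ h_k^{-1}$ are uniformly bounded on $L^2(\Omega)$,
since $\det Dh_k$ is uniformly bounded. For continuous, compactly supported $I$,
dominated convergence gives $I\circ h_k^{-1}\to I\circ h^{-1}$ in $L^2(\Omega)$.
By density this holds for $I=I_0$.
\end{proof}

Given a bounded sequence $\{h_k\}$ in $G_{\cH}$, write $h_k=\varphi^{u_k}(1)$ with
$\|u_k\|_V=|h_k|$, and pass to a subsequence along which $u_k\to u$ weakly. Then
$h_k$ converges weakly to $h=\varphi^u(1)$, $U(h_k)\to U(h)$, and
\begin{equation}\label{lsc}
|h|\leq\|u\|_V\leq\liminf_k\|u_k\|_V=\liminf_k|h_k|.
\end{equation}
This is (C). It also shows that \eqref{regscheme} is solvable. Indeed, a minimizing
sequence $h_k$ is bounded, and so is $h_k\circ\tilde g_{n-1}$. Apply (C) to both.
By pointwise convergence the limits have the form $h$ and $h\circ\tilde g_{n-1}$,
and so $h$ is a minimizer.

For part c) alone we use the following facts. Let $s>N/2+1$, and let
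$\mathcal{D}^s$ be the set of bijections $g$ of $\R^N$ such that $g-e$ and
$g^{-1}-e$ belong to $H^s=H^s(\R^N,\R^N)$, with the topology of $e+H^s$.
\begin{enumerate}[(S1)]
\item $\mathcal{D}^s$ is open in $e+H^s$ and is a topological group; see \cite{IKT}
and \cite[Section~2]{BV}.
\item The map $u\mapsto\varphi^u(1)$ is continuous from $L^1([0,1],H^s)$ to
$\mathcal{D}^s$; see \cite[Theorem~4.4]{BV}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\textnormal{\ref{mainthm}}]
The equivalence and a) are Theorem~\ref{abstractthm}. Part b) follows, since by a)
every subsequence has a further subsequence along which the infimum tends to $0$.

For c), apply the construction leading to \eqref{lsc} to the subsequence
$\{\tilde g_{n_k}\}$ of a), thinning it if necessary. Since
$|\tilde g_{n_k}|\to|\tilde g_{\infty}|$, equality holds in \eqref{lsc} and
$\|u_k\|_V\to\|u\|_V$. So $u_k\to u$ strongly in $V$, and
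$\tilde g_{n_k}\to\tilde g_{\infty}$ in $\mathcal{D}^s$ by (S2). Let $h_k$ be either
$\tilde g_{\infty}^{-1}\circ\tilde g_{n_k}$ or
$\tilde g_{\infty}\circ\tilde g_{n_k}^{-1}$. We must show that $|h_k|\to0$, and we
know from (S1) that $h_k\to e$ in $\mathcal{D}^s$.

As in \cite[proof of Theorem~5.6]{MNR}, consider the segment
$\phi_k(t)=e+t(h_k-e)$, $0\leq t\leq1$. For large $k$ it lies in $\mathcal{D}^s$,
and it is the flow of
$$v_k(t)=h_k\circ\phi_k(t)^{-1}-\phi_k(t)^{-1}.$$
This field vanishes outside $\Omega$, where $h_k$ and $\phi_k(t)$ are the identity.
By (S1) it is continuous in $t$ with values in $H^s$, and it tends to $0$ in $H^s$
uniformly in $t$. Hence $|h_k|\leq\|v_k\|_V\to0$. The last assertion of c) follows
in the same way as b).
\end{proof}

Whether or not \eqref{greedy} is solvable, Theorem~\ref{fidelitythm} gives
$U(\tilde g_n)\to\inf U$ when $a_n$ is nonincreasing with limit $0$ and
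\eqref{growth} holds. This contains \cite[Theorem~2.12]{MNR}.

\section{Application to inverse problems and to the
\texorpdfstring{$(BV,L^2)$}{(BV,L2)} decomposition}\label{inversesec}

The Banach setting of \cite{MNR} consists of a nonempty closed subset $E$ of a
Banach space $X$, a map $\mathcal{N}$ from $E$ to a metric space $Y$, and a datum
$\hat{\mathcal{N}}\in Y$ such that
$\sigma\mapsto d_Y(\hat{\mathcal{N}},\mathcal{N}(\sigma))$ is continuous. The
penalty $R:X\to[0,+\infty]$ is even and subadditive, vanishes at $0$, and is finite
on a dense subset of $E$. Take
$$M=\{\sigma\in X:\ R(\sigma)<+\infty\},\qquad
d(\sigma,\tau)=R(\sigma-\tau),\qquad e=0,$$
and let $F(\sigma)=d_Y(\hat{\mathcal{N}},\mathcal{N}(\sigma))^{\alpha}$ on $E\cap M$
and $F=+\infty$ elsewhere. The partial sums produced by either algorithm of
\cite{MNR} then form a multiscale sequence. By density and continuity, $\inf F$ is
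the infimum of the fidelity term over all of $E$. So Theorem~\ref{fidelitythm}
contains \cite[Theorems~2.1 and 2.5]{MNR}.

If $R$ is also lower semicontinuous with relatively compact sublevel sets, then
(C) holds for norm convergence, and Theorem~\ref{abstractthm} contains
\cite[Theorem~2.6]{MNR}. The Calder\'on problem with total variation penalty is
placed in this setting in \cite[Section~6]{MNR}, and we have nothing to add to that
verification. The group versions \cite[Theorems~4.4 and 4.6]{MNR} follow as well,
since a left-invariant distance satisfies $d(\psi,e)=d(x\cdot\psi,x)$.

For the original decomposition we obtain the following.

\begin{cor}\label{tnvcor}
Let $f\in L^2(\R^N)$, $N\geq1$, and let $\{\lambda_n\}$ be any unbounded sequence of
positive numbers. Then the solutions of \eqref{tnv} satisfy
$$f=\sum_{n=0}^{\infty}u_n\ \text{ in }L^2(\R^N),\qquad
\|f\|_{L^2}^2=\sum_{n=0}^{\infty}\Big[\|u_n\|_{L^2}^2
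+\frac{1}{\lambda_n}|Du_n|(\R^N)\Big].$$
\end{cor}

\begin{proof}
Apply Theorem~\ref{fidelitythm} with $R(u)=|Du|(\R^N)$, $F(u)=\|f-u\|_{L^2}^2$,
$a_n=0$ and $\beta=1$. Since $\inf F=0$, the residuals $v_n=f-u_0-\dots-u_n$ tend to
$0$. The energy identity follows as in \cite{TNV,RR}. Testing \eqref{tnv} with
$tu_n$ and differentiating at $t=1$ gives
$2\lambda_n\langle v_n,u_n\rangle=R(u_n)$. Hence
$\|v_{n-1}\|_{L^2}^2-\|v_n\|_{L^2}^2=\|u_n\|_{L^2}^2+R(u_n)/\lambda_n$, with
$v_{-1}=f$, and we sum over $n$.
\end{proof}

Unboundedness cannot be dropped. For $N=2$ we have $\|u\|_{L^2}\leq C|Du|(\R^2)$,
so every $u_n$ vanishes if $2C\|f\|_{L^2}\sup_n\lambda_n\leq1$.

\appendix

\section{Optimality of the condition on the parameters}\label{optimalsec}

Inequality \eqref{comparison} yields more than we used. In particular, when
$\beta\leq\gamma$ no exponential growth is needed in Theorem~\ref{mainthm}.

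\begin{prop}\label{sharpprop}
Lemma~\textnormal{\ref{keylemma}}, and hence
Theorems~\textnormal{\ref{abstractthm}} and \textnormal{\ref{mainthm}}, remain true
if the last condition in \eqref{parameters} is replaced by
\begin{equation}\label{sharp}
\lim_n\lambda_na_n=+\infty\qquad\text{and}\qquad
\limsup_n\frac{2^{(\beta-\gamma)n}}{\lambda_na_n}<+\infty.
\end{equation}
\end{prop}

\begin{proof}
We still have \eqref{comparison} and $\rho_n\leq2\rho_{n-1}$. It suffices to show
that $\rho_n$ is bounded, because \eqref{limits} then follows on dividing
\eqref{comparison} by $\lambda_na_n$. If $|z|=0$ then $\rho_n=0$, so assume $|z|>0$.

We claim that $\rho_{n-1}^{\beta-\gamma}=o(\lambda_na_n)$. For $\beta\leq\gamma$ this
holds because $\rho_{n-1}\geq|z|$. For $\beta>\gamma$ it suffices to show that the
nonincreasing sequence $2^{-n}\rho_n$ has limit $t=0$. If $t>0$, then
$d(x_n,x_{n-1})\geq\rho_n-\rho_{n-1}=(1+o(1))\rho_{n-1}$, so \eqref{comparison} gives
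$\lambda_na_n(|x_n|^{\gamma}-|z|^{\gamma})\leq o(2^{\beta n})$. Since
$|x_n|\sim2^nt$, this contradicts \eqref{sharp}.

By the claim and \eqref{comparison},
$|x_n|^{\gamma}\leq|z|^{\gamma}+o(1)\rho_{n-1}^{\gamma}$. Thus
$\rho_n\leq C+\rho_{n-1}/2$ for large $n$, and $\rho_n$ is bounded.
\end{proof}

For $\beta>\gamma$, the base $2$ in \eqref{sharp} cannot be lowered in the abstract
setting.

\begin{exam}\label{sharpexample}
Let $\beta>\gamma$, $1<q<2$ and $0<\varepsilon<q^{-\beta}$. Take $M=\R$, $e=0$ and
$$\lambda_n=\varepsilon^{-n},\qquad a_n=\varepsilon(\varepsilon q^{\beta-\gamma})^n,
\qquad\text{so that}\quad\lambda_na_n=\varepsilon q^{(\beta-\gamma)n}.$$
Put $F(-2)=0$, $F(q^k)=\varepsilon(\varepsilon q^{\beta})^k$ for integers $k\geq0$,
and $F=+\infty$ elsewhere. Then (C) holds and $F$ has a minimizer. We show that
nevertheless $x_n=q^n$ when $\varepsilon$ is small.

At step $0$ the point $1$ has cost $1+2\varepsilon$ in \eqref{scheme}, and every other
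point has cost at least $q^{\beta}$. Let $n\geq1$, suppose that $x_{n-1}=q^{n-1}$, and
measure costs in units of $q^{\beta(n-1)}$. The point $q^n$ costs
$(q-1)^{\beta}+2\varepsilon q^{\beta}$. The points $q^k$ with $k>n$ cost at least
$(q^2-1)^{\beta}$, and $-2$ costs at least $1$, because of their distance from
$x_{n-1}$. The points $q^k$ with $k<n$ cost at least $1$, because
$\lambda_nF(q^k)\geq q^{\beta(n-1)}$. Since $q-1<\min\{1,q^2-1\}$, the point $q^n$ is
the unique minimizer once $\varepsilon$ is small enough, independently of $n$.
\end{exam}

Given $1<p<2$, choose $q\in(p,2)$ and $\gamma$ so small that
$q^{\beta-\gamma}>p^{\beta}$. The example then shows that Theorem~\ref{abstractthm}
becomes false if $2$ is replaced by $p$ in \eqref{parameters}. The doubling is
therefore essential for the boundedness of the iterates, although by
Theorem~\ref{fidelitythm} it plays no role in the convergence of the fidelity term.

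\end{document}
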